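\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\ep{\varepsilon}
\def\Var{\operatorname{Var}}
\def\tchi{\widetilde{\chi}}

\begin{document}
\begin{frontmatter}
\title{Finite-Size Bounds at All Temperatures for the Ising Model on the Periodic Cubic Lattice \((\mathbb{Z}/L\mathbb{Z})^{3}\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove finite-size bounds for the nearest-neighbour Ising model on the periodic cubic lattice of even side \(L\), with constants that do not depend on the temperature. The absolute magnetization is within \(C\log L/\sqrt{L}\) of the spontaneous magnetization in root mean square. The susceptibility peak has height between \(cL^{3/2}\) and \(CL^{2}\log L\). The exponents \(1/2\) and \(2\) are close to the predicted values \(0.518\) and \(1.964\). We also show that susceptibility peaks and nondegenerate crossings of the Binder cumulant lie within \(L^{-3/4+o(1)}\) of the critical point. Earlier bounds of comparable strength were confined to \(T\ge T_{c}\). The proofs rest on an inequality for two replicas, which controls the fluctuations of the absolute magnetization by the error made in estimating the magnetization from the spins along one path.
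\end{abstract}
\end{frontmatter}

\section{Introduction}
Much of what is known numerically about the ferromagnetic transition comes from simulating the Ising model on a finite periodic lattice. Such a system has no phase transition, and its magnetization per site \(m\) has mean zero. One therefore uses \(|m|\) in place of the spontaneous magnetization \(m_{*}\), and locates the critical temperature \(T_{c}\) from the peak of the variance of \(|m|\) or from crossings of the Binder cumulant \cite{Binder}. To justify these procedures one needs estimates that remain valid when the temperature varies with the size of the lattice.

In two dimensions, finite-size effects can be studied through the exact solution \cite{Onsager,FF}. In dimensions \(d\ge4\) the critical scaling limit is Gaussian \cite{Aizenman,ADC}, and for \(d>4\) Liu, Panis and Slade \cite{LPS} have analysed the two-point function on the torus slightly above \(T_{c}\).

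In three dimensions \(m_{*}\) is continuous, both at the critical point \cite{ADS} and in the ordered phase \cite{Bodineau,Raoufi}. Quantitative results are recent. Pei \cite{Pei} proved that the critical magnetization at the centre of a box of radius \(r\) with plus boundary conditions decays as a power of \(r\). Li, Mei and Xia \cite{LMX} bounded it by \(r^{-1/2+o(1)}\). Using a bubble bound of Huang, they also showed that it is comparable to the square root of the two-point function, and hence is \(O(r^{-1/2})\). By monotonicity these upper bounds extend to \(T\ge T_{c}\), but not to \(T<T_{c}\). In the ordered phase truncated correlations decay exponentially \cite{DGR}, with constants that are not controlled as \(T\uparrow T_{c}\). None of these results bounds the height of the susceptibility peak, which is a maximum over all temperatures.

The conformal bootstrap \cite{KPSV} predicts
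\[
\beta_{\mathrm{mag}}/\nu\simeq0.5181,\qquad \gamma/\nu\simeq1.9637,\qquad 1/\nu\simeq1.587 .
\]
From simulations with \(L\le20\), Yuan \cite{Yuan} obtained the effective values \(\gamma/\nu\simeq2.0449\) for the susceptibility peak and \(\beta_{\mathrm{mag}}/\nu\simeq0.49\) for the magnetization, together with a Binder crossing near \(T=4.51\). The discrepancies were attributed there to corrections to scaling.

We pursue two aims. The first is to prove that, for even \(L\),
\begin{equation}\label{eq:main}
\sup_{\beta>0}\big\langle(|m|-m_{*}(\beta))^{2}\big\rangle\le\frac{C\log^{2}L}{L},
\qquad
\sup_{\beta>0}\,\beta L^{3}\big(\langle m^{2}\rangle-\langle|m|\rangle^{2}\big)\le CL^{2}\log L .
\end{equation}
Thus the peak exponent is at most \(2\), and the magnetization converges with exponent at least \(1/2\) uniformly in the temperature. Neither effective value in \cite{Yuan} can persist as \(L\to\infty\). The second aim is to prove that both standard estimators of \(T_{c}\) converge at a polynomial rate. For \(T\ge T_{c}\), sharper bounds than \eqref{eq:main} follow from \cite{LMX}. What is new, to our knowledge, is that \eqref{eq:main} covers every \(T<T_{c}\), however close to \(T_{c}\).

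The main tool is Proposition~\ref{prop:path}. It uses the duplicated variables of Lebowitz \cite{Lebowitz} and the conditioning on clusters familiar from random currents \cite{Aizenman}. Related ideas are Huang's capacity estimates for random currents, as described in \cite{LMX}, and Feng's comparison of a conditioned percolation cluster with fixed paths \cite{Feng}. Our proofs use only the classical results listed in Section~\ref{sec:model}.

Section~\ref{sec:model} also fixes the notation. Section~\ref{sec:methods} proves the two-replica inequality. Section~\ref{sec:results} applies it to the susceptibility, the correlation function, the magnetization and the Binder cumulant. Section~\ref{sec:discussion} describes what remains open.

\section{Three-dimensional Ising model}\label{sec:model}
\subsection{Ising model on the periodic cubic lattice}
Let \(L\ge4\) be even, \(\Lambda=(\mathbb{Z}/L\mathbb{Z})^{3}\) and \(N=L^{3}\). We write \(|x-y|\) for the maximum-norm distance on \(\Lambda\) and set \(J=k_{B}=1\). The zero-field Gibbs measure \(\langle\cdot\rangle\) has weights \(\exp(\beta\sum_{\langle xy\rangle}\sigma_{x}\sigma_{y})\), where the sum runs over the bonds of the torus. Put
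\[
m=\frac1N\sum_{x\in\Lambda}\sigma_{x},\qquad M=\langle m^{2}\rangle^{1/2},\qquad q=\beta M^{2},\qquad G(x,y)=\langle\sigma_{x}\sigma_{y}\rangle .
\]
For \(\theta\ge0\), \(\langle\cdot\rangle_{\theta}\) denotes the measure tilted by \(e^{\theta m}\), which corresponds to a uniform field. The observables of interest are
\[
\chi=N\beta\langle m^{2}\rangle=Nq,\qquad
\tchi=N\beta\big(\langle m^{2}\rangle-\langle|m|\rangle^{2}\big),\qquad
U_{4}=1-\frac{\langle m^{4}\rangle}{3\langle m^{2}\rangle^{2}} .
\]
By Griffiths' inequalities \(\chi\) increases with \(\beta\), so the susceptibility with a peak is \(\tchi\). The value \(15.129\) reported in \cite{Yuan} at \(L=16\), \(T=4.51\) is indeed \(\tchi\), as the moments quoted with it show.

Throughout, \(c\) and \(C\) are positive constants that depend on neither \(L\) nor \(\beta\).

\subsection{Critical point}
Let \(\pi(r)\) be the mean of \(\sigma_{0}\) in the box \(\{x\in\mathbb{Z}^{3}:|x|<r\}\) with plus boundary conditions. It is nondecreasing in \(\beta\), and it decreases to \(m_{*}(\beta)\) as \(r\to\infty\) \cite{FV}. The critical point satisfies \(0<\beta_{c}<1\), and \(m_{*}=0\) for \(\beta\le\beta_{c}\) \cite{ADS}. With \(\Delta=\min\{|\beta-\beta_{c}|,1\}\), the mean-field bound \cite{ABF} reads
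\begin{equation}\label{eq:mf}
m_{*}(\beta)^{2}\ge c\Delta\qquad(\beta>\beta_{c}).
\end{equation}

\subsection{Correlation inequalities}
We use Griffiths' inequalities \cite{FV} freely, together with the following results.
\begin{itemize}
\item \emph{GHS inequality} \cite{GHS}. In nonnegative fields, the covariance \(\langle\sigma_{x};\sigma_{y}\rangle\) is nonincreasing in the field at each site.
\item \emph{Gaussian inequality} \cite{Newman}. For \(j\ge1\), \(\langle m^{2j}\rangle\le(2j-1)!!\,M^{2j}\).
\item \emph{Tree bound} \cite{Aizenman}. The joint cumulant of \(\sigma_{x_{1}},\dots,\sigma_{x_{4}}\) lies between \(-2\sum_{u}\prod_{i}G(x_{i},u)\) and \(0\).
\item \emph{Simon--Lieb inequality} \cite{Simon,Lieb,DCT}. Let \(G_{U}\) be the two-point function of the model restricted to \(U\subset\Lambda\), taken to be zero unless both points lie in \(U\). For \(y\in U\) and \(z\notin U\),
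\[
G(y,z)\le\beta\sum_{v\in U,\ u\notin U,\ u\sim v}G_{U}(y,v)\,G(u,z).
\]
\item \emph{Gaussian domination} \cite{FSS}. Let \(\lambda(k)=2\sum_{i}(1-\cos k_{i})\) and \(\Gamma(x)=N^{-1}\sum_{k\ne0}e^{ik\cdot x}/\lambda(k)\), the sum being over the momenta of the torus. If \(\sum_{x}f_{x}=0\), then
\[
\big\langle e^{\sum_{x}f_{x}\sigma_{x}}\big\rangle\le\exp\Big(\frac1{2\beta}\sum_{x,y}f_{x}f_{y}\Gamma(x-y)\Big).
\]
In particular \(\beta\widehat G(k)\le1/\lambda(k)\) for \(k\neq0\). The Green function obeys the standard estimate \(|\Gamma(x)|\le C/(1+|x|)\).
\item \emph{High-temperature bound} \cite{Fisher}. One has \(\sum_{y}G(x,y)\le\sum_{n\ge0}(6\beta)^{n}\), so that
\begin{equation}\label{eq:hot}
NM^{2}\le2\qquad(\beta\le1/12).
\end{equation}
\end{itemize}

\begin{lemma}\label{lem:moments}
The event \(\{|m|\ge M/2\}\) has probability at least \(3/16\). Moreover,
\begin{equation}\label{eq:U}
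0\le U_{4}\le\tfrac23NM^{4},\qquad 0\le\tfrac23-U_{4}\le C(\tchi/\chi)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim is the Paley--Zygmund inequality for \(m^{2}\), since \(\langle m^{4}\rangle\le3M^{4}\). Summing the tree bound over the four points gives the first part of \eqref{eq:U}. For the second part, \(\frac23-U_{4}=\Var(m^{2})/(3M^{4})\). With \(a=\langle|m|\rangle\), the Cauchy--Schwarz and Gaussian inequalities give
\[
\Var(m^{2})\le\big\langle(m^{2}-a^{2})^{2}\big\rangle\le\big\langle\big||m|-a\big|\,(|m|+a)^{3}\big\rangle\le CM^{3}(\Var|m|)^{1/2}.\qedhere
\]
\end{proof}

\section{Analytical methods}\label{sec:methods}
\subsection{Estimating the magnetization from a few spins}
For a probability measure \(\mu\) on \(\Lambda\), put
\[
\sigma(\mu)=\sum_{x}\mu_{x}\sigma_{x},\qquad X_{\mu}=m-\sigma(\mu),\qquad \mathcal E(\mu)=\sum_{x,y}\frac{\mu_{x}\mu_{y}}{1+|x-y|}.
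\]
Translation invariance gives \(\langle mX_{\mu}\rangle=0\). Gaussian domination gives, for real \(\theta\),
\begin{equation}\label{eq:gd}
\langle e^{\theta X_{\mu}}\rangle\le e^{C\theta^{2}\mathcal E(\mu)/\beta},
\qquad\text{and hence}\qquad
\langle X_{\mu}^{2j}\rangle\le C_{j}\big(\mathcal E(\mu)/\beta\big)^{j}.
\end{equation}

Let \(S\) be a connected set containing two sites \(x,y\) at distance \(r\). It contains points \(x_{0},\dots,x_{r}\) with \(|x_{i}-x|=i\), and these satisfy \(|x_{i}-x_{j}|\ge|i-j|\). Fix such points, let \(\mu_{S}\) be the uniform measure on them, and write \(X_{S}=X_{\mu_{S}}\). Then
\begin{equation}\label{eq:line}
\mathcal E(\mu_{S})\le C\ep(r),\qquad \ep(r):=\frac{\log(r+e)}{r+1}.
\end{equation}
The function \(\ep\) is decreasing. Our estimates will be expressed through the sum
\[
\Sigma=\beta\sum_{x\in\Lambda}G(0,x)\min\big\{1,(\ep(|x|)/q)^{4}\big\}.
\]

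\begin{lemma}\label{lem:sum}
For every \(\beta>0\),
\[
\Sigma\le C\min\big\{qL^{3},\ q^{-2}\log^{3}(e+1/q)\big\}\le CL^{2}\log L .
\]
\end{lemma}

\begin{proof}
Clearly \(\Sigma\le Nq\). For \(R\ge1\), let \(\mu\) be uniform on \(D=\{|x|\le R\}\). Since \(|D\cap(D+x)|\ge|D|/8\) for \(x\in D\), \eqref{eq:gd} gives
\begin{equation}\label{eq:box}
\beta\sum_{|x|\le R}G(0,x)\le8\beta|D|\langle\sigma(\mu)^{2}\rangle=8|D|\big(q+\beta\langle X_{\mu}^{2}\rangle\big)\le C(qR^{3}+R^{2}).
\end{equation}
Suppose that \(q\le1\), and put \(\ell=q^{-1}\log(e+1/q)\). For \(R\ge\ell\), the right side of \eqref{eq:box} is at most \(CqR^{3}\). On the shell \(2^{k}\ell<|x|\le2^{k+1}\ell\) we have \(\ep(|x|)/q\le(k+2)2^{-k}\). Therefore
\[
\Sigma\le Cq\ell^{3}\Big(1+\sum_{k\ge0}2^{3k}(k+2)^{4}2^{-4k}\Big)\le Cq^{-2}\log^{3}(e+1/q).
\]
If \(q>1\), the same decomposition with \(\ell=1\) gives \(\Sigma\le Cq^{-3}\). For the last inequality of the lemma, use the first term of the minimum when \(q\le L^{-1}\log L\) and the second otherwise.
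\end{proof}

\subsection{Two replicas}
Let \(\sigma,\sigma'\) be independent samples of \(\langle\cdot\rangle\), with joint expectation \(\E\). Put
\[
s=\frac{\sigma+\sigma'}2,\qquad t=\frac{\sigma-\sigma'}2,\qquad \bar s=\frac{m+m'}2,\qquad \bar t=\frac{m-m'}2 .
\]
At each site exactly one of \(s_{x},t_{x}\) is nonzero. The weight of the pair is \(\prod_{\langle xy\rangle}e^{2\beta(s_{x}s_{y}+t_{x}t_{y})}\), which is symmetric in \(s\) and \(t\). Given \(s\), the field \(t\) is a zero-field Ising ferromagnet on \(\{s=0\}\). Hence
\begin{equation}\label{eq:pos}
\E[t_{x}t_{y}\mid s]\ge0 .
\end{equation}

For \(U\subset\Lambda\), let \(Z_{U}[F]\) be the unnormalised expectation of \(F\) in the model restricted to \(U\), and let \(Z^{(2)}_{U}[F]\) be its analogue for two replicas. Spins outside \(U\) are set to zero when \(F\) is evaluated. Write \(Z_{U}=Z_{U}[1]\) and \(Z=Z_{\Lambda}\). Spin-flip symmetry gives
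\begin{equation}\label{eq:ss}
Z^{(2)}_{U}[s_{x}s_{y}]=Z^{(2)}_{U}[t_{x}t_{y}]=\tfrac12Z_{U}\,Z_{U}[\sigma_{x}\sigma_{y}]=\tfrac12Z_{U}^{2}\,G_{U}(x,y).
\end{equation}

\begin{lemma}\label{lem:cluster}
\textup{(a)} Let \(P\) be a sum of monomials in the variables \((s_{x})_{x\in\Lambda}\) with nonnegative summable coefficients. There are weights \(w_{K}\ge0\), indexed by \(K\subset\Lambda\), such that for every \(U\subset\Lambda\) and every function \(\Phi\),
\[
Z^{(2)}_{U}[P(s)\Phi(t)]=\sum_{K\subset U}w_{K}\,Z^{(2)}_{U\setminus K}[\Phi(t)].
\]
The identity holds with the same weights when \(s\) and \(t\) are exchanged. If \(P\) is a monomial, \(w_{K}\) vanishes unless \(K\) contains all the sites occurring in \(P\).

\textup{(b)} For \(x,y\in\Lambda\) there are weights \(\rho_{S}\ge0\), vanishing unless \(S\) is connected and contains \(x\) and \(y\), such that for every \(U\subset\Lambda\),
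\[
Z_{U}[\sigma_{x}\sigma_{y}]=\sum_{S\subset U}\rho_{S}\,Z_{U\setminus S}.
\]
\end{lemma}

\begin{proof}
(a) By linearity we may take \(P\) to be a monomial. Let \(R\) be its set of sites, and set \(w_{K}=0\) unless \(K\supset R\). If \(R\not\subset U\), both sides vanish. Otherwise expand
\[
\prod_{\langle uv\rangle\subset U}e^{2\beta s_{u}s_{v}}=\sum_{F}\prod_{\langle uv\rangle\in F}\big(e^{2\beta s_{u}s_{v}}-1\big),
\]
where \(F\) runs over the sets of bonds in \(U\). Let \(K\) consist of \(R\) and the sites joined to \(R\) by \(F\).

Every site of \(K\) lies in \(R\) or on a bond of \(F\). A nonzero term therefore has \(s\ne0\), and so \(t=0\), throughout \(K\). Thus neither field couples \(K\) to \(U\setminus K\). For fixed \(K\), summing over the bonds of \(F\) in \(U\setminus K\) restores the full weight there. This proves the identity with
\[
w_{K}=\sum_{F}\ \sum_{s\in\{\pm1\}^{K}}P(s)\prod_{\langle uv\rangle\in F}\big(e^{2\beta s_{u}s_{v}}-1\big),
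\]
where \(F\) now runs over the sets of bonds in \(K\) that join every site of \(K\) to \(R\). Expanding the exponentials shows that \(w_{K}\ge0\), because each monomial sums to \(0\) or \(2^{|K|}\).

(b) Expand a single replica in the same way, and let \(S\) be the component of \(x\) in \(F\). Terms with \(y\notin S\) vanish on flipping the spins of \(S\). The others give the identity, with \(\rho_{S}\ge0\) for the same reason as before.
\end{proof}

\subsection{The path inequality}
If \(|m|\) and \(|m'|\) differ appreciably, then \(\bar s\) and \(\bar t\) are both large. The next result shows that this is unlikely. A correlation between \(t_{x}\) and \(t_{y}\) is carried by a connected set \(S\), which the clusters carrying \(\bar s\) must avoid. The weight of such clusters is small when the spins on \(S\) almost determine \(m\).

\begin{proposition}\label{prop:path}
Let \(\phi\) be an even entire function with nonnegative Taylor coefficients. For all \(x,y\in\Lambda\),
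\[
\E\big[t_{x}t_{y}\,\phi(\bar s)\big]\le\tfrac12\,G(x,y)\ \E[\phi(\bar s)]^{1/2}\ \max_{S}\,\langle\phi(X_{S})\rangle^{1/2},
\]
where the maximum is over connected sets \(S\) containing \(x\) and \(y\).
\end{proposition}

\begin{proof}
Let \(w_{K}\) be the weights of \(P(s)=\phi(\bar s)\). Apply Lemma~\ref{lem:cluster}(a), then \eqref{eq:ss}, then Lemma~\ref{lem:cluster}(b) in \(\Lambda\setminus K\). With the Cauchy--Schwarz inequality in \(K\), this gives
\begin{equation}\label{eq:cs}
Z^{2}\,\E[t_{x}t_{y}\phi(\bar s)]
=\frac12\sum_{S}\rho_{S}\sum_{K\subset\Lambda\setminus S}w_{K}\,Z_{\Lambda\setminus(K\cup S)}\,Z_{\Lambda\setminus K}
\le\frac12\sum_{S}\rho_{S}\sqrt{A_{S}B_{S}},
\end{equation}
where
\[
A_{S}=\sum_{K\subset\Lambda\setminus S}w_{K}Z_{\Lambda\setminus(K\cup S)}^{2},\qquad
B_{S}=\sum_{K\subset\Lambda\setminus S}w_{K}Z_{\Lambda\setminus K}^{2}.
\]

The function \(\phi(\bar s)\) is a nonnegative combination of monomials in \(\sigma\) and \(\sigma'\). Lemma~\ref{lem:cluster}(a) with \(\Phi=1\) and Griffiths' inequalities therefore give
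\begin{equation}\label{eq:A}
A_{S}=Z^{(2)}_{\Lambda\setminus S}[\phi(\bar s)]\le Z_{\Lambda\setminus S}^{2}\,\E[\phi(\bar s)].
\end{equation}

To bound \(B_{S}\), let \(\xi\in\{\pm1\}^{S}\), and write \(Z_{U}^{\xi}=Z_{U}[\mathbf 1\{\sigma|_{S}=\xi\}]\) for \(U\supset S\). The event \(\{s|_{S}=\xi\}\) says that both replicas equal \(\xi\) on \(S\). Apply Lemma~\ref{lem:cluster}(a) with \(s\) and \(t\) exchanged, taking \(\Phi\) to be the indicator of this event. Sets \(K\) that meet \(S\) contribute nothing, so
\[
\sum_{K\subset\Lambda\setminus S}w_{K}\big(Z^{\xi}_{\Lambda\setminus K}\big)^{2}=\big(Z_{\Lambda}^{\xi}\big)^{2}\,\E\big[\phi(\bar t)\,\big|\,s|_{S}=\xi\big].
\]
On this event \(\sigma(\mu_{S})=\sigma'(\mu_{S})\), and hence \(\bar t=(X_{S}-X_{S}')/2\). Since \(\phi\) is even and convex, the conditional expectation is at most \(\langle\phi(X_{S})\mid\sigma|_{S}=\xi\rangle\). The Cauchy--Schwarz inequality in \(\xi\) gives
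\[
Z_{\Lambda\setminus K}^{2}=\Big(\sum_{\xi}Z^{\xi}_{\Lambda\setminus K}\Big)^{2}\le Z\sum_{\xi}\frac{(Z^{\xi}_{\Lambda\setminus K})^{2}}{Z_{\Lambda}^{\xi}} .
\]
Multiplying by \(w_{K}\) and summing over \(K\subset\Lambda\setminus S\), we obtain
\begin{equation}\label{eq:B}
B_{S}\le Z\sum_{\xi}Z_{\Lambda}^{\xi}\,\big\langle\phi(X_{S})\,\big|\,\sigma|_{S}=\xi\big\rangle=Z^{2}\langle\phi(X_{S})\rangle .
\end{equation}
Insert \eqref{eq:A} and \eqref{eq:B} into \eqref{eq:cs}. The result follows because \(\sum_{S}\rho_{S}Z_{\Lambda\setminus S}=ZG(x,y)\).
\end{proof}

\section{Finite-size results}\label{sec:results}
We first bound the susceptibility peak (Subsection~\ref{sec:chi}) and the correlations in a weak field (Subsection~\ref{sec:corr}). These bounds give the convergence of the magnetization (Subsection~\ref{sec:mag}), which in turn locates the peak and the Binder crossings (Subsection~\ref{sec:binder}).

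\subsection{Susceptibility finite-size scaling}\label{sec:chi}
\begin{theorem}\label{thm:chi}
For every even \(L\ge4\) and every \(\beta>0\),
\begin{equation}\label{eq:chi}
\tchi\le Cq^{-2}\log^{3}(e+1/q),\qquad \Var|m|\le\frac{C\log L}{L}.
\end{equation}
Moreover,
\[
cL^{3/2}\le\max_{\beta>0}\tchi\le CL^{2}\log L .
\]
\end{theorem}

\begin{proof}
For every real \(a\) we have \(\langle(|m|-a)^{2}\rangle\ge\Var|m|\). Also
\[
\big||m|-|m'|\big|=2\min\{|\bar s|,|\bar t|\},\qquad |m|+|m'|=2\max\{|\bar s|,|\bar t|\}.
\]
Lemma~\ref{lem:moments} and the symmetry between \(s\) and \(t\) thus give
\begin{equation}\label{eq:var}
\tfrac3{16}\Var|m|\le\E\big[(|m|-|m'|)^{2}\,\mathbf 1\{|m'|\ge M/2\}\big]\le8\,\E\big[\bar t^{\,2}\,\mathbf 1\{|\bar s|\ge M/4\}\big].
\end{equation}

Write \(\bar t^{\,2}=N^{-2}\sum_{x,y}t_{x}t_{y}\). By \eqref{eq:pos}, each term increases if the indicator is replaced by \(1\), or by \((4\bar s/M)^{16}\). In the second case we apply Proposition~\ref{prop:path} with \(\phi(a)=a^{16}\). Convexity and the Gaussian inequality give \(\E[\bar s^{16}]\le CM^{16}\). By \eqref{eq:gd} and \eqref{eq:line}, \(\langle X_{S}^{16}\rangle\le C(\ep(|x-y|)/\beta)^{8}\). Hence
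\[
\E\big[t_{x}t_{y}\,\mathbf 1\{|\bar s|\ge M/4\}\big]\le C\,G(x,y)\min\big\{1,(\ep(|x-y|)/q)^{4}\big\}.
\]
Summing over \(x,y\) in \eqref{eq:var} yields \(\tchi\le C\Sigma\). Lemma~\ref{lem:sum} now gives both upper bounds on \(\tchi\), and the bound on \(\Var|m|\) for \(\beta\ge1/12\). For smaller \(\beta\), the bound on \(\Var|m|\) follows from \eqref{eq:hot}.

The maximum of \(\tchi\) exists, since \(\tchi\) is continuous and tends to zero as \(\beta\to0\) and as \(\beta\to\infty\). In these two limits \(U_{4}\) tends to \(2/(3N)\) and to \(2/3\), so \(U_{4}=1/3\) at some \(\beta\). There \eqref{eq:U} gives \(\tchi\ge c\chi\) and \(NM^{2}\ge\sqrt{N/2}>2\). By \eqref{eq:hot}, \(\beta>1/12\). Thus \(\tchi\ge c\sqrt N\) at this \(\beta\).
\end{proof}

\subsection{Correlation function in a weak field}\label{sec:corr}
\begin{proposition}\label{prop:cov}
For all \(\beta>0\), \(\theta\ge0\) and \(x\in\Lambda\),
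\[
\langle\sigma_{0};\sigma_{x}\rangle_{\theta}\le C\,G(0,x)\big(e^{-\theta M/4}+e^{-cq/\ep(|x|)}\big).
\]
\end{proposition}

\begin{proof}
Let \(F(\theta)=\langle e^{\theta m}\rangle\) and \(\phi(a)=\cosh(2\theta a)\). Spin-flip symmetry gives
\[
\E[\phi(\bar s)]=F(\theta)^{2},\qquad F(\theta)^{2}\langle\sigma_{0};\sigma_{x}\rangle_{\theta}=2\,\E[t_{0}t_{x}\phi(\bar s)].
\]
By Lemma~\ref{lem:moments}, \(F(\theta)\ge\frac3{32}e^{\theta M/2}\). Proposition~\ref{prop:path}, with \eqref{eq:gd} and \eqref{eq:line}, gives a constant \(C_{1}\) such that
\[
\langle\sigma_{0};\sigma_{x}\rangle_{\theta}\le\tfrac{32}3\,G(0,x)\exp\big(C_{1}\theta^{2}\ep(|x|)/\beta-\theta M/2\big).
\]
For \(\theta\le\theta_{x}:=\beta M/(4C_{1}\ep(|x|))\), the exponent is at most \(-\theta M/4\). For \(\theta>\theta_{x}\), the GHS inequality bounds the covariance by its value at \(\theta_{x}\). This gives the second term.
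\end{proof}

From now on we write \(\delta(r)=r^{-1/2}\log r\). Note that \(\delta(r')\le C\delta(r)\) for \(r'\ge r\ge2\).

\begin{lemma}\label{lem:response}
If \(\beta\ge1/12\) and \(0\le\theta\le\sqrt L\), then \(\langle m\rangle_{\theta}\le M+C\delta(L)\).
\end{lemma}

\begin{proof}
Put \(\theta_{0}=\sqrt{L/\log L}\), and let \(V=(\log F)''\), so that \(V(\theta)\) is the variance of \(m\) under \(\langle\cdot\rangle_{\theta}\). Summing Proposition~\ref{prop:cov} over \(x\) and using Lemma~\ref{lem:sum},
\begin{equation}\label{eq:V}
V(\theta)\le CM^{2}e^{-\theta M/4}+\frac{C\Sigma}{N\beta}\le CM^{2}e^{-\theta M/4}+C\theta_{0}^{-2}.
\end{equation}
It follows that
\[
\log\frac{F(2\theta_{0})}{F(\theta_{0})^{2}}=\int_{0}^{2\theta_{0}}\min\{\theta,2\theta_{0}-\theta\}\,V(\theta)\,d\theta\le C .
\]
By the Cauchy--Schwarz inequality and Theorem~\ref{thm:chi},
\[
\langle m\rangle_{\theta_{0}}-M\le\langle|m|\rangle_{\theta_{0}}-\langle|m|\rangle\le(\Var|m|)^{1/2}\,\frac{F(2\theta_{0})^{1/2}}{F(\theta_{0})}\le\frac C{\theta_{0}}.
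\]
The function \(\theta\mapsto\langle m\rangle_{\theta}\) has derivative \(V\ge0\). By \eqref{eq:V}, \(V(\theta)\le C\theta_{0}^{-2}\) for \(\theta\ge\theta_{0}\). Its increase between \(\theta_{0}\) and \(\sqrt L\) is therefore at most \(C\sqrt L\,\theta_{0}^{-2}=C\delta(L)\).
\end{proof}

\subsection{Finite-size scaling of the magnetization}\label{sec:mag}
\begin{theorem}\label{thm:mag}
There are constants \(C_{*}\) and \(C\) such that, for every even \(L\ge4\) and every \(\beta>0\),
\[
|M-m_{*}(\beta)|\le\frac{C_{*}\log L}{\sqrt L},\qquad
\big\langle(|m|-m_{*}(\beta))^{2}\big\rangle\le\frac{C\log^{2}L}{L}.
\]
Also \(0\le\pi(r)-m_{*}(\beta)\le C\delta(r)\) for every integer \(r\ge2\) and every \(\beta>0\).
\end{theorem}

\begin{proof}
We first show that, for all \(\beta>0\),
\begin{equation}\label{eq:compare}
|M-\pi(r)|\le C\delta(r)\qquad(r\ge2,\ L\ge4r).
\end{equation}

\emph{Upper bound on \(M\).} By \eqref{eq:hot} we may assume that \(\beta\ge1/12\). Let \(\mu\) and \(\mu'\) be uniform on the planes with first coordinate \(0\) and \(L/2\). Take a point \(x\) in the first plane and a point \(y\) in the second. Fix all spins at distance at least \(r\) from both points to be \(+1\). This leaves two independent boxes, so \(G(x,y)\le\pi(r)^{2}\) by Griffiths' inequalities. Since \(\mathcal E(\mu)=\mathcal E(\mu')\le C/L\), \eqref{eq:gd} gives
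\[
\pi(r)^{2}\ge\langle\sigma(\mu)\sigma(\mu')\rangle=M^{2}+\langle X_{\mu}X_{\mu'}\rangle\ge M^{2}-C/L .
\]

\emph{Upper bound on \(\pi(r)\) when \(M\ge A\delta(r)\).} Here \(A\ge1\) is a constant to be chosen. In this case \(\beta>1/12\), by \eqref{eq:hot}. Take \(\theta=\sqrt r\). Starting from \(\langle\cdot\rangle_{\theta}\), condition the spins at distance \(r\) from the origin to be \(+1\), one at a time. If \(\langle\cdot\rangle'\) is the current measure, conditioning \(\sigma_{y}\) raises the mean of \(\sigma_{0}\) by
\[
\frac{\langle\sigma_{0};\sigma_{y}\rangle'}{1+\langle\sigma_{y}\rangle'}\le\langle\sigma_{0};\sigma_{y}\rangle_{\theta},
\]
by the GHS inequality. The final mean is at least \(\pi(r)\). Lemma~\ref{lem:response} and Proposition~\ref{prop:cov} now give
\[
\pi(r)\le\langle m\rangle_{\theta}+\sum_{|y|=r}\langle\sigma_{0};\sigma_{y}\rangle_{\theta}\le M+C\delta(L)+Cr^{2}\big(r^{-A/4}+r^{-cA^{2}}\big).
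\]
Fix \(A\) so that \(A/4\ge3\) and \(cA^{2}\ge3\). Then \(\pi(r)\le M+C\delta(r)\).

\emph{Upper bound on \(\pi(r)\) when \(M<A\delta(r)\).} If \(A\delta(r)\ge1\), there is nothing to prove. Otherwise \(M=A\delta(r)\) at some larger inverse temperature, because \(M\) is continuous in \(\beta\) and tends to \(1\). The previous step gives \(\pi(r)\le(A+C)\delta(r)\) there. Since \(\pi(r)\) is nondecreasing in \(\beta\), the same bound holds at the original temperature. This proves \eqref{eq:compare}.

For \(r'\ge r\), apply \eqref{eq:compare} to both radii on the torus of side \(4r'\). This gives \(\pi(r)-\pi(r')\le C\delta(r)\), and letting \(r'\to\infty\) proves the last claim. Combining it with \eqref{eq:compare} for \(r=\lfloor L/4\rfloor\) proves the first claim, the case \(L<8\) being trivial. Finally,
\[
\big\langle(|m|-m_{*})^{2}\big\rangle=\Var|m|+\big(\langle|m|\rangle-m_{*}\big)^{2},\qquad 0\le M-\langle|m|\rangle\le(\Var|m|)^{1/2},
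\]
so the second claim follows from Theorem~\ref{thm:chi}.
\end{proof}

\subsection{Binder cumulant and \(T_{c}\)}\label{sec:binder}
On the disordered side we need a form of the differential inequality of Aizenman and Graham \cite{AG}. We include a proof on the torus.

\begin{lemma}\label{lem:AG}
For every \(\beta>0\), \(\ \big(N^{-1}+C\chi^{-3/2}\big)\,d\chi/d\beta\ge1\).
\end{lemma}

\begin{proof}
Fix \(x,y,z\), and let \(w_{K}\) be the weights of the monomial \(s_{x}s_{z}\). For \(u\in U\), apply Lemma~\ref{lem:cluster}(a) with \(\Phi=1-2t_{u}^{2}\). On \(U\) this function equals \(\sigma_{u}\sigma_{u}'\). On \(U\setminus K\) it equals \(1\) if \(u\in K\) and has mean zero otherwise. Hence
\begin{equation}\label{eq:three}
\sum_{K\subset U,\ K\ni u}w_{K}Z_{U\setminus K}^{2}=\tfrac12Z_{U}^{2}\,G_{U}(x,u)\,G_{U}(u,z).
\end{equation}
For \(u\notin U\) both sides vanish. Put \(p_{K}=2w_{K}Z_{\Lambda\setminus K}^{2}/Z^{2}\). Then \(\sum_{K}p_{K}=G(x,z)\) and \(\sum_{K\ni y}p_{K}=G(x,y)G(y,z)\).

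Let \(w'_{K'}\) be the weights of \(t_{v}t_{y}\). Expand \(G_{\Lambda\setminus K}(v,y)\) with \eqref{eq:ss} and these weights, and then use \eqref{eq:three} in \(\Lambda\setminus K'\). This gives
\[
\sum_{K\ni u}p_{K}\,G_{\Lambda\setminus K}(v,y)
=\frac2{Z^{2}}\sum_{K'}w'_{K'}Z_{\Lambda\setminus K'}^{2}\,G_{\Lambda\setminus K'}(x,u)\,G_{\Lambda\setminus K'}(u,z)
\le4\,G(u,z)\,\E[s_{x}s_{u}t_{v}t_{y}].
\]
Every \(K\) with \(p_{K}>0\) contains \(z\). In the sum \(\sum_{K}p_{K}G(y,z)\), we apply the Simon--Lieb inequality with \(U=\Lambda\setminus K\) to the terms with \(y\notin K\). We obtain
\[
G(x,z)G(z,y)\le G(x,y)G(y,z)^{2}+4\beta\sum_{u\sim v}G(u,z)^{2}\,\E[s_{x}s_{u}t_{v}t_{y}],
\]
where the sum is over ordered pairs of neighbours.

Since \(\sigma_{x}\sigma_{y}-\sigma'_{x}\sigma'_{y}=2(s_{x}t_{y}+t_{x}s_{y})\), we have \(dG(x,y)/d\beta=4\sum_{u\sim v}\E[s_{x}s_{u}t_{v}t_{y}]\). Summing over \(z\) and \(y\) therefore gives
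\[
\chi^{2}\le\beta^{2}\mathcal B\,\frac{d\chi}{d\beta},\qquad \mathcal B=\sum_{z}G(0,z)^{2}.
\]
Parseval's identity and the bound \(0\le\beta\widehat G(k)\le\min\{\chi,1/\lambda(k)\}\) yield
\[
\beta^{2}\mathcal B\le\frac{\chi^{2}}N+C\int_{\mathbb{R}^{3}}\min\{\chi,|k|^{-2}\}^{2}\,dk\le\frac{\chi^{2}}N+C\chi^{1/2}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:binder}
There is a constant \(C_{0}\) such that, whenever \(\Delta\ge C_{0}L^{-1}\log^{2}L\),
\begin{align*}
\tchi&\le\frac C{\Delta^{2}}, & U_{4}&\le\frac C{\Delta^{4}L^{3}} &&(\beta<\beta_{c}),\\
\tchi&\le\frac{C\log^{3}(e/\Delta)}{\Delta^{2}}, & \frac23-U_{4}&\le C\Big(\frac{\log(e/\Delta)}{\Delta L}\Big)^{3/2} &&(\beta>\beta_{c}).
\end{align*}
\end{theorem}

\begin{proof}
Let \(\beta<\beta_{c}\). Integrate Lemma~\ref{lem:AG} from \(\beta\) to \(\beta_{c}\), and apply Theorem~\ref{thm:mag} at \(\beta_{c}\). This gives
\[
\Delta\le q(\beta_{c})+C\chi(\beta)^{-1/2}\le CL^{-1}\log^{2}L+C\chi(\beta)^{-1/2}.
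\]
For \(C_{0}\) large we conclude that \(\tchi\le\chi\le C\Delta^{-2}\). Together with \eqref{eq:hot} this gives \(NM^{2}\le C\Delta^{-2}\), and the bound on \(U_{4}\) follows from \eqref{eq:U}.

Let \(\beta>\beta_{c}\). For \(C_{0}\) large, \eqref{eq:mf} and Theorem~\ref{thm:mag} give \(M\ge m_{*}/2\). Hence \(q\ge c\Delta\), and the two bounds follow from \eqref{eq:chi} and \eqref{eq:U}.
\end{proof}

\begin{corollary}\label{cor:tc}
Fix \(0<a<1/3\). The following hold for all sufficiently large even \(L\).
\begin{itemize}
\item[\textup{(i)}] If \(\beta\) maximises \(\tchi\), then \(-CL^{-3/4}\le\beta-\beta_{c}\le CL^{-3/4}\log^{3/2}L\).
\item[\textup{(ii)}] If \(a\le U_{4}\le\frac23-a\), then \(-Ca^{-1/4}L^{-3/4}\le\beta-\beta_{c}\le CL^{-1}\log^{2}L\). This applies in particular to every crossing of two Binder curves at a height in that range.
\item[\textup{(iii)}] If \(M=2C_{*}\delta(L)\), then \(0<\beta-\beta_{c}\le CL^{-1}\log^{2}L\).
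\end{itemize}
\end{corollary}

\begin{proof}
Claims (i) and (ii) are immediate if \(\Delta<C_{0}L^{-1}\log^{2}L\). Otherwise Theorem~\ref{thm:binder} applies. For (i), compare its bounds with \(\max_{\beta}\tchi\ge cL^{3/2}\). For (ii), it gives \(a\le C\Delta^{-4}L^{-3}\) when \(\beta<\beta_{c}\). When \(\beta>\beta_{c}\) it gives \(a\le C(\log L)^{-3/2}\), which fails for large \(L\). In (iii), Theorem~\ref{thm:mag} gives \(0<m_{*}\le3C_{*}\delta(L)\), and the claim follows from \eqref{eq:mf}.
\end{proof}

\section{Discussion and outlook}\label{sec:discussion}
Theorem~\ref{thm:chi} confines the growth exponent of the susceptibility peak to \([3/2,2]\), without assuming that any critical exponent exists. Theorem~\ref{thm:mag} shows that the whole curve \(\beta\mapsto\langle|m|\rangle\) converges to \(m_{*}\) at rate \(L^{-1/2+o(1)}\) or faster. It is a quantitative form of the continuity theorems of \cite{ADS,Bodineau,Raoufi}, since it exhibits \(m_{*}\) as a uniform limit of continuous functions.

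These results do not determine the exponents. Scaling theory predicts a peak of height \(L^{2-\eta}\) and a largest magnetization error of order \(L^{-(1+\eta)/2}\), with \(\eta\simeq0.036\). Our upper bounds correspond to \(\eta=0\), up to logarithms. One logarithm comes from the energy \eqref{eq:line} of a straight path. The additional one in Theorem~\ref{thm:mag} comes from summing over the boundary of a box. The rates in Corollary~\ref{cor:tc} are further from the predicted \(L^{-1/\nu}\). We have assumed \(L\) even, we have not treated the specific heat, and we have not evaluated the constants, so the theorems supply no error bars at the sizes simulated in \cite{Yuan}.

The maximum over \(S\) in Proposition~\ref{prop:path} treats the worst case. Its proof gives the same inequality with an average over \(S\), weighted by \(\rho_{S}Z_{\Lambda\setminus S}\). Showing that a typical such set is thicker than a line, uniformly in the temperature, is the natural next step towards removing the logarithm from the bound on the peak.

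\begin{thebibliography}{99}
\bibitem{Binder} K. Binder, Finite size scaling analysis of Ising model block distribution functions, Z. Phys. B 43 (1981) 119--140.
\bibitem{Onsager} L. Onsager, Crystal statistics. I, Phys. Rev. 65 (1944) 117--149.
\bibitem{FF} A. E. Ferdinand, M. E. Fisher, Bounded and inhomogeneous Ising models. I, Phys. Rev. 185 (1969) 832--846.
\bibitem{Aizenman} M. Aizenman, Geometric analysis of \(\varphi^{4}\) fields and Ising models, Commun. Math. Phys. 86 (1982) 1--48.
\bibitem{ADC} M. Aizenman, H. Duminil-Copin, Marginal triviality of the scaling limits of critical 4D Ising and \(\varphi_{4}^{4}\) models, Ann. of Math. 194 (2021) 163--235.
\bibitem{LPS} Y. Liu, R. Panis, G. Slade, The torus plateau for the high-dimensional Ising model, arXiv:2405.17353.
\bibitem{ADS} M. Aizenman, H. Duminil-Copin, V. Sidoravicius, Random currents and continuity of Ising model's spontaneous magnetization, Commun. Math. Phys. 334 (2015) 719--742.
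\bibitem{Bodineau} T. Bodineau, Translation invariant Gibbs states for the Ising model, Probab. Theory Related Fields 135 (2006) 153--168.
\bibitem{Raoufi} A. Raoufi, Translation-invariant Gibbs states of the Ising model: general setting, Ann. Probab. 48 (2020) 760--777.
\bibitem{Pei} Y. R. Pei, Polynomial one-arm decay for the critical Ising model in dimension three, arXiv:2612.12311.
\bibitem{LMX} X. Li, W. Mei, A. Xia, Scaling relations for the three-dimensional Ising model, arXiv:2612.27027.
\bibitem{DGR} H. Duminil-Copin, S. Goswami, A. Raoufi, Exponential decay of truncated correlations for the Ising model in any dimension for all but the critical temperature, Commun. Math. Phys. 374 (2020) 891--921.
\bibitem{KPSV} F. Kos, D. Poland, D. Simmons-Duffin, A. Vichi, Precision islands in the Ising and \(O(N)\) models, J. High Energy Phys. 08 (2016) 036.
\bibitem{Yuan} S. Yuan, Critical Ising model on the periodic cubic lattice \((\mathbb{Z}/L\mathbb{Z})^{3}\), arXiv:2610.21326.
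\bibitem{Lebowitz} J. L. Lebowitz, GHS and other inequalities, Commun. Math. Phys. 35 (1974) 87--92.
\bibitem{Feng} Y. Feng, Polynomial decay of the one-arm probability for critical percolation in dimensions three and higher, arXiv:2612.24674.
\bibitem{FV} S. Friedli, Y. Velenik, Statistical Mechanics of Lattice Systems, Cambridge University Press, 2017.
\bibitem{ABF} M. Aizenman, D. J. Barsky, R. Fern\'andez, The phase transition in a general class of Ising-type models is sharp, J. Stat. Phys. 47 (1987) 343--374.
\bibitem{GHS} R. B. Griffiths, C. A. Hurst, S. Sherman, Concavity of magnetization of an Ising ferromagnet in a positive external field, J. Math. Phys. 11 (1970) 790--795.
\bibitem{Newman} C. M. Newman, Gaussian correlation inequalities for ferromagnets, Z. Wahrsch. Verw. Gebiete 33 (1975) 75--93.
\bibitem{Simon} B. Simon, Correlation inequalities and the decay of correlations in ferromagnets, Commun. Math. Phys. 77 (1980) 111--126.
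\bibitem{Lieb} E. H. Lieb, A refinement of Simon's correlation inequality, Commun. Math. Phys. 77 (1980) 127--135.
\bibitem{DCT} H. Duminil-Copin, V. Tassion, A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model, Commun. Math. Phys. 343 (2016) 725--745.
\bibitem{FSS} J. Fr\"ohlich, B. Simon, T. Spencer, Infrared bounds, phase transitions and continuous symmetry breaking, Commun. Math. Phys. 50 (1976) 79--95.
\bibitem{Fisher} M. E. Fisher, Critical temperatures of anisotropic Ising lattices. II. General upper bounds, Phys. Rev. 162 (1967) 480--485.
\bibitem{AG} M. Aizenman, R. Graham, On the renormalized coupling constant and the susceptibility in \(\varphi_{4}^{4}\) field theory and the Ising model in four dimensions, Nucl. Phys. B 225 (1983) 261--288.
\end{thebibliography}
\end{document}
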